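# On the Accuracy of Multiple Systems Estimation Under Log-Concave Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple systems estimation (MSE) infers the size of a hidden population from overlapping lists. The bias of the usual estimators is governed by an interaction that cannot be estimated, and unrestricted individual heterogeneity permits only lower bounds on the population size. We show that two-sided guarantees become available when heterogeneity is log-concave on the logit scale, a nonparametric condition satisfied by all Beta and logit-normal models. First, for a single latent trait with unknown effects on the lists, we bound the unobservable interaction by observed odds ratios. The three-list bound is sharp, and it is finite exactly when these ratios and their reciprocals are below $4/3$. Second, when the trait acts equally on all lists, we determine the exact range of population sizes compatible with the observed distribution, for any number of lists from three onward and almost arbitrary list dependence. Third, for heterogeneity of any dimension whose effect is spread over the lists, we construct confidence intervals that are valid in finite samples and have rate-optimal width. With $L$ comparable lists, $N$ individuals and a fraction $\xi$ of erroneous records, the optimal relative width is of order $\min\{L,\log N,\log(1/\xi)\}^{-a}$. The exponent $a$ describes how rare nearly invisible individuals are, and the intervals do not require it to be known.

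## 1. Introduction

Victims of modern slavery seldom appear in surveys. Some of them do appear in the files of police forces, public agencies and charities. Multiple systems estimation (MSE) uses the overlap between such lists to estimate how many people are on none of them. Because the resulting figures inform policy, it matters how far they can be from the truth.

### 1.1 The Problem of the Unobserved Interaction

Most applications follow Fienberg (1972) in setting the interaction $\gamma$ among all the lists to zero. The customary defense is that high-order interactions should be smaller than low-order ones (IWGDMF, 1995). Binette and Steorts (2022) proved that every estimator which is consistent when $\gamma=0$ has asymptotic relative bias $p_{\mathbf 0}(e^\gamma-1)$, where $p_{\mathbf 0}$ is the probability of being missed. They showed that Beta heterogeneity can make this bias large. They also validated estimators on subpopulations of known size, while cautioning that the results may not carry over to the unobserved.

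Their formula cannot be evaluated from data, since $\gamma$ involves the missing cell. Modeling the heterogeneity does not by itself help. Parametric models with the same fit can give very different answers (Link, 2003), and unrestricted mixtures allow only one-sided confidence intervals (Mao and Lindsay, 2007).

### 1.2 Our Contribution

We assume only a shape for the distribution of heterogeneity, namely log-concavity, and answer three questions.

1. *Can the data bound the bias?* Theorem 1 bounds $\gamma$ by observed odds ratios. If the observed log odds ratios are at most $\epsilon$ in absolute value, the $L$-way interaction is $O(\epsilon^{L/2})$. For three lists we obtain the best possible bound in closed form.
2. *Which population sizes are compatible with the data?* Theorem 2 shows that they form an interval and identifies the distributions that give its endpoints.
3. *How accurate can any method be?* Theorem 3 gives the minimax rate jointly in the number of lists, the population size and the quality of the records. One confidence interval attains this rate for all tail exponents at once.

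The first two results concern one latent trait and allow direct dependence between lists. The third allows any number of traits. To our knowledge, Theorem 1 is the first bound on $\gamma$ by observable quantities over a nonparametric class of heterogeneity.

### 1.3 Organization of the Paper

Section 2 gives notation and reviews earlier work. Sections 3, 4 and 5 present the three theorems, and Section 6 discusses their use. Proofs are in the appendices.

## 2. Background

We describe the sampling model, then the shape condition, then the results closest to ours.

### 2.1 The General Framework

A population has $N$ members and there are $L$ lists. Individual $i$ has inclusion pattern $W_i\in\{0,1\}^L$. Throughout we assume the following.

**A1** The $W_i$ are independent copies of a pattern $W$, with $p_x=\mathbb P(W=x)>0$.

We observe the $n_{\rm obs}$ individuals with $W_i\ne\mathbf 0$. Their patterns have distribution $q_x=p_x/(1-p_{\mathbf 0})$. Write $\omega=p_{\mathbf 0}/(1-p_{\mathbf 0})$, so that $N/n_{\rm obs}\to1+\omega$. With $|x|=\sum_jx_j$, the full-way interaction is
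$$\gamma=\sum_x(-1)^{|x|+1}\log p_x .$$
In large samples, the true number of missed individuals is $e^{-\gamma}$ times the number estimated under $\gamma=0$.

In the $M_h$ model, each individual has a probability $\lambda$ and enters each list independently with that probability.

### 2.2 Log-Concave Heterogeneity

A distribution is *log-concave* if it has a log-concave density on some affine subspace. Point masses are included. If $\lambda\sim\text{Beta}(a,b)$, then $\operatorname{logit}\lambda$ has density proportional to $e^{au}(1+e^u)^{-a-b}$, which is log-concave for all $a,b>0$. The condition allows capture probabilities arbitrarily close to zero. It excludes a separate hidden mode.

We use four published facts.

- **F1** A log-concave variable with standard deviation $\sigma$ has third cumulant at most $2\sigma^3$ in absolute value (Bubeck and Eldan, 2015, Lemma 2).
- **F2** If $\sigma>0$, its density is at most $1/\sigma$, and it differs from its mean by more than $s\sigma$ with probability at most $e^{1-s}$ (Lovász and Vempala, 2007, Lemmas 5.5 and 5.7).
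- **F3** If log-concave densities converge weakly to a density, the limit is log-concave and convergence holds almost everywhere (Cule and Samworth, 2010, Proposition 2).
- **F4** If $U$ is a log-concave vector and $\psi$ is convex, then $s\mapsto\mathbb P(\psi(U)\le s)$ is log-concave (Prékopa, 1973).

### 2.3 Existing Bounds and Techniques

Chao (1987) gave a lower bound on $N$ under arbitrary heterogeneity, and Rivest (2011) extended it to interacting lists. Two-sided bounds are available when the analyst supplies a range for an unobservable interaction (Sun et al., 2020; Aleshin-Guendel et al., 2024; Dulce Rubio and Kennedy, 2024). Theorem 1 derives such a range from the data.

Other authors constrain the distribution of the counts, through convexity (Durot et al., 2015) or ordinal models (Alfò et al., 2021). Johndrow et al. (2019) change the target to the number of sufficiently visible individuals. Minimax rates are known for support size when probabilities have a known lower bound (Wu and Yang, 2019), and have been studied for smooth binomial mixing densities (Lee and Kennedy, 2026).

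Our proofs borrow several ideas. Applying F1 to a log-Laplace transform is due to Bubeck and Eldan. Theorem 2 adapts the sign-change method of Eskenazis et al. (2018), who solved a moment problem for symmetric log-concave functions, and a perturbation argument in the spirit of Fradelizi and Guédon (2006). Theorem 3 uses a variant of the smoothed Good–Toulmin weights of Orlitsky et al. (2016), and moment matching as in Wu and Yang.

## 3. Bias in Terms of Observed Odds Ratios

This section bounds $\gamma$ and relates the bound to internal consistency analysis.

### 3.1 Bounding the Full-Way Interaction

Consider a latent trait model of the type introduced by Darroch et al. (1993) and Agresti (1994).

**A2** There are a log-concave real variable $U$, loadings $c\in\mathbb R^L$ and a function $h>0$ such that
$$\mathbb P(W=x\mid U=u)=\frac{h(x)e^{u\,c\cdot x}}{Z(u)},\qquad Z(u)=\sum_xh(x)e^{u\,c\cdot x}.$$

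All of these ingredients are unknown. The function $h$ carries list sizes and direct dependence between lists.

Let $e_j$ be the pattern of appearing on list $j$ alone. For distinct $i,j,k$, the odds ratio
$$R_{ij\mid k}=\frac{q_{e_k}\,q_{e_i+e_j+e_k}}{q_{e_i+e_k}\,q_{e_j+e_k}}$$
involves only observed cells. Let $R$ be the largest of these ratios and their reciprocals, and put $t=\sqrt{1-1/R}$. Define
$$\Phi(s)=\frac{(1-s)^3(1+s)}{1-2s}\quad(-1<s<1/2),\qquad \Phi(s)=\infty\quad(s\ge1/2).$$
Let $K_L$ be the supremum of the absolute $L$th cumulant over log-concave laws of unit variance. It is finite by F2, and $K_3=2$.

**Theorem 1 (Observed interactions bound the unobserved one).** *Assume A2 with $L\ge3$ and $\log h(x)=\sum_j\beta_jx_j+\sum_{j<k}\beta_{jk}x_jx_k$. Suppose either that all $\beta_{jk}$ are zero, or that all $\beta_{jk}$ and all $c_j$ are nonnegative.*

*(a) If $L=3$, then $|\gamma|\le\log\Phi(t)$. If moreover the loadings are nonnegative, then*
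$$\Phi(-t)\le e^{-\gamma}\le\Phi(t).\tag{1}$$
*For each $t\in(0,1)$, both bounds in (1) are approached by $M_h$ models.*

*(b) For any $L\ge3$, if $t<1/(L-1)$ then*
$$|\gamma|\le K_L\left(\frac{t}{1-(L-1)t}\right)^L.$$
*As $t\to0$, neither the exponent nor the constant can be improved.*

The proof is in Appendix A. Inserting these bounds in $p_{\mathbf 0}(e^\gamma-1)$ bounds the bias of every estimator covered by the theorem of Binette and Steorts. Table 1 gives some values.

**Table 1.** Sharp range (1) for the true number missed, as a multiple of the log-linear estimate.

| $R$ | 1 | 1.05 | 1.1 | 1.2 | 1.3 | 4/3 |
|---|---|---|---|---|---|---|
| Lower | 1 | 0.98 | 0.96 | 0.91 | 0.86 | 0.84 |
| Upper | 1 | 1.03 | 1.12 | 1.59 | 5.29 | $\infty$ |

**Remark 1.** With more lists, part (a) applies to any three of them, among the individuals absent from the rest. That subtable satisfies the same assumptions and has the same missing cell.

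### 3.2 Relation to Internal Consistency

Take list $k$ as a reference list, and use lists $i$ and $j$ to predict how many of its members they both miss. The ratio of the true number to the Lincoln–Petersen prediction converges to $R_{ij\mid k}$. Thus $R$ is the worst error in an internal consistency analysis of the kind used by Hook and Regal (2000). Theorem 1 converts this error into a guarantee about the unobserved.

The condition can fail in practice. In the United Kingdom data reproduced by Binette and Steorts, the lists NG, PFNCA and GO give empirical ratios $1.57$, $0.84$ and $1.93$. All three rest on the same four individuals. These lists provide no support for a finite upper bound through (1).

## 4. Characterization of the Identified Population Sizes

Theorem 1 uses one summary of the data. We now use the whole distribution $q$. The loadings are taken equal, and the dependence between lists is left almost free.

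**A3** Assumption A2 holds with $c=(1,\dots,1)$, and lists 1 and 2 do not interact directly:
$$h(1,1,z)\,h(0,0,z)=h(1,0,z)\,h(0,1,z)\qquad\text{for all }z\in\{0,1\}^{L-2}.$$

This includes the log-concave $M_h$ and Rasch models. It also includes every graphical model without an edge between lists 1 and 2, with or without added heterogeneity.

Normalize $h(\mathbf 0)=1$. Appendix B shows that $q$ determines $h$ up to a translation of the trait, which we fix. Put $m_k=q_x/h(x)$ for any $x$ with $|x|=k$, and
$$M_s(g)=\int \frac{e^{su}g(u)}{Z(u)}\,du .$$
We seek log-concave functions $g$ with
$$M_k(g)=m_k,\qquad k=1,\dots,L.\tag{2}$$

**Definition 1.** A log-concave function is *simple of order* $2j+e$ if its logarithm consists of $j$ maximal linear pieces on its support, and the support has $e\in\{0,1,2\}$ finite endpoints.

The order is the number of free parameters.

**Theorem 2 (Characterization of the identified set).** *Assume A3 with $L\ge3$. If $U$ is constant or has a simple density of order less than $L$, then $q$ determines $\omega$.*

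*Otherwise, (2) has exactly two simple solutions of order $L$. One, $g_-$, has support bounded on the left, and the other, $g_+$, does not. The values of $\omega$ among models that satisfy A3 and have observed distribution $q$ are exactly the finite numbers in the nondegenerate interval*
$$\big[\,M_0(g_-),\ M_0(g_+)\,\big].$$
*The upper endpoint is finite if and only if the leftmost slope of $\log g_+$ is positive.*

The proof is in Appendix B. Each endpoint is found by solving $L$ equations in $L$ unknowns. With three lists, $g_-$ and $g_+$ are exponential functions truncated on the left and on the right, respectively.

## 5. Optimal Confidence Intervals

We next allow a separate trait for each list, and we account for sampling variability and errors in the records.

### 5.1 Assumptions and Construction

Each individual has probabilities $\lambda=(\lambda_1,\dots,\lambda_L)$ drawn from a distribution $F$. Given $\lambda$, the lists record the individual independently. Call $S=\sum_j\lambda_j$ the individual's *visibility*.

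Let $f_k$, $k\ge1$, be the number of individuals on exactly $k$ lists. Let $\tilde f_k$ be the reported numbers, with total $\tilde n$. Fix $\eta>0$ and $\xi\in[0,1/2]$.

**B1** The vector $(\operatorname{logit}\lambda_j)_{j\le L}$ is log-concave.

**B2** Given $W\neq\mathbf 0$, the inequality $\max_j\lambda_j\le\eta(1+S)$ fails with probability at most $\xi$.

**B3** The reported numbers satisfy $\sum_k|\tilde f_k-f_k|\le\xi\tilde n$, and are otherwise arbitrary.

Assumption B2 says that visibility is spread over the lists, so that $1/\eta$ is an effective number of lists. Every $M_h$ model satisfies it with $\eta=1/L$ and $\xi=0$. If the logits of each individual differ from one another by at most $d$, it holds with $\eta=e^d/L$. Assumption B3 accommodates linkage errors and occasional referrals.

Write $\|v\|^2=(\sum_kv_k)^2+\sum_kv_k^2$, and fix $\alpha\in(0,1/4)$. A pair $(N',F')$ is *accepted* if $F'$ satisfies B1 and B2 and
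$$\|\tilde f-\mathbb E_{N',F'}f\|\le\sqrt{2\mu'/\alpha}+2\xi\tilde n,\qquad \mu'=\mathbb E_{N',F'}\,n_{\rm obs}.\tag{3}$$
Let $I$ be the smallest interval containing all accepted $N'$.

### 5.2 Analysis and Results

Let $\mathcal P(a,B)$ be the set of $F$ with $\mathbb ES\le B$ and $\mathbb P(S\le s)\le Bs^a$ for all $s>0$. By F2, every $F$ satisfying B1 belongs to such a set. The interval $I$ does not depend on $a$ or $B$. Define
$$T=\min\{1/\eta,\ \log N,\ \log(1/\xi)\}.$$

**Theorem 3 (Optimal accuracy).**

*(a) Under B1–B3, $\mathbb P(N\in I)\ge1-\alpha$ for all $N$ and $L$.*

*(b) For all $a,B>0$ there are $C$ and $T_0$, depending only on $(a,B,\alpha)$, with the following property. If B1–B3 hold, $F\in\mathcal P(a,B)$ and $T\ge T_0$, then with probability at least $1-2N^{-1/2}$,*
$$I\subset\big[N(1-CT^{-a}),\ N(1+CT^{-a})\big].$$

*(c) For each $a>0$ there are $B,c,T_0>0$ with the following property. If $\eta=1/L$ and $T\ge T_0$, there exist two $M_h$ populations in $\mathcal P(a,B)$, with reporting mechanisms, that satisfy B1–B3. Their sizes are $N$ and $N'\in[(1+cT^{-a})N,2N]$, and the laws of their reported tables are within $1/10$ in total variation.*

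The proof is in Appendix C. By (c), any interval with the coverage in (a) has length at least $cNT^{-a}$ with probability at least $0.9-2\alpha$ at the first population. Likewise, any point estimator errs by $cNT^{-a}/2$ with probability at least $0.45$ at one of the two. Hence $T^{-a}$ is the minimax rate for both problems, and ignorance of $a$ does not worsen it.

**Remark 2.** Binette and Steorts found little benefit from going beyond three lists in their Beta example. They held $p_{\mathbf 0}$ approximately fixed along with $a+b$, which makes $a$ decrease like $1/L$. If instead $\lambda\sim\text{Beta}(a,L)$ with $a$ fixed, then $p_{\mathbf 0}\to2^{-a}$, and Theorem 3 gives error $O(L^{-a})$ until $L$ reaches $\log N$ or $\log(1/\xi)$.

### 5.3 Limitations

The constants in Theorem 3 are not explicit, and we give no efficient algorithm for the inversion (3). The theorem describes what is statistically attainable. For studies with a handful of lists, Theorems 1 and 2 are the usable results.

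## 6. Discussion

Log-concavity makes the reliability of MSE a quantity that can be assessed from the observed table. It remains an assumption about people who are never seen. It cannot be fully tested, and it is inappropriate for a population made of well-separated classes unless these are first stratified.

**Practical Challenges and Recommendations.** We suggest reporting the ratios $R_{ij\mid k}$, with confidence limits, alongside any log-linear estimate. An upper limit for $R$ below $4/3$ yields a finite sensitivity range through Theorem 1. Theorem 3 indicates that additional lists help at a polynomial rate, but only as far as sample size and record quality permit.

**Future Methodological Research.** The main open problem is the exact identified set for several traits and few lists. A computable version of $I$ with good constants would also be valuable.

## Appendix A. Proof of Theorem 1

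Step 1 shows that a transformed odds ratio is Lipschitz. Steps 2 and 3 deduce the bounds, and Step 4 proves sharpness.

### Setup

We have $(\log\Phi)'(s)=6s^2/\{(1-s^2)(1-2s)\}$, so $\Phi$ is increasing, with $\Phi(0)=1$. Also $\Phi(s)\Phi(-s)=(1-s^2)^4/(1-4s^2)\ge1$ for $0\le s<1/2$.

Put $\ell_j=|c_j|$ and order the lists so that $\ell_1\ge\dots\ge\ell_L$. With $\Lambda(s)=\log\mathbb E[e^{sU}/Z(U)]$,
$$\log p_x=\log h(x)+\Lambda(c\cdot x).$$
The quadratic $\log h$ contributes nothing to $\gamma$. If $\ell_L=0$ or $U$ is constant, then $\gamma=0$, so we exclude these cases.

Since $Z$ is log-convex, reweighting the law of $U$ by $e^{su}/Z(u)$ gives a log-concave law whenever $\Lambda(s)<\infty$. This law has exponential tails. Hence $\Lambda$ is smooth on an open interval containing all $c\cdot x$, and its derivatives are the cumulants of these laws. For $r=(\Lambda'')^{-1/2}$, F1 and the definition of $K_L$ give
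$$|r'|\le1,\qquad|\Lambda^{(L)}|\le K_Lr^{-L}.$$

Let $I_j$ be the interval between $0$ and $c_j$. For $s\in I_3+\dots+I_L$ define
$$J(s)=\int_{I_1}\!\int_{I_2}r(s+v_1+v_2)^{-2}\,dv_2\,dv_1,\qquad y(s)=\big(1-e^{-J(s)}\big)^{-1/2}.$$
When the other lists have pattern $z$, the log odds ratio of lists 1 and 2 equals $\beta_{12}+\operatorname{sign}(c_1c_2)\,J(\sum_{j\ge3}c_jz_j)$. Under either hypothesis of the theorem, $J(c_3)\le\log R$. Equivalently,
$$y(c_3)\ge1/t.\tag{4}$$

### Step 1

We show that $|y'|\le1/\ell_2$.

Let $k=\mathbb 1_{[0,\ell_1]}*\mathbb 1_{[0,\ell_2]}$, a symmetric log-concave trapezoid. Fix $s$ and write $\rho(v)=r(s+\min(I_1+I_2)+v)$, so that $J(s)=\int k\rho^{-2}$. For $A>0$, direct integration gives
$$J_A:=\int\frac{k(v)\,dv}{(A+v)^2}=\log\frac{(A+\ell_1)(A+\ell_2)}{A(A+\ell_1+\ell_2)},\qquad Y(A):=(1-e^{-J_A})^{-1/2}=\sqrt{\Big(1+\frac A{\ell_1}\Big)\Big(1+\frac A{\ell_2}\Big)}.$$
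Choose $A$ with $J_A=J(s)$, and set $d(v)=\rho(v)^{-2}-(A+v)^{-2}$. Then $\int kd=0$.

Because $\rho(v)-v$ is nonincreasing, $d$ is first nonpositive and then nonnegative. Because $-k'/k$ is nondecreasing, integration by parts gives
$$J'(s)-\frac{dJ_A}{dA}=\int\Big(-\frac{k'}k\Big)kd\ \ge0 .$$
Now $y$ is a decreasing function of $J$, and $Y$ is concave. Therefore $y'(s)\le Y'(A)\le Y'(0)\le1/\ell_2$. The same argument applied to $r(-\,\cdot)$ gives $y'(s)\ge-1/\ell_2$.

### Step 2

Let $L=3$ and $\tau=1/y(c_3)\le t$. Step 1 gives $|y(0)-1/\tau|\le\ell_3/\ell_2\le1$. Hence
$$e^{J(0)-J(c_3)}=\frac{1-\tau^2}{1-y(0)^{-2}}\in[\Phi(-\tau),\Phi(\tau)]\subset[\Phi(-t),\Phi(t)].$$
Since $-\gamma=\operatorname{sign}(c_1c_2)\{J(0)-J(c_3)\}$ and $\Phi(-t)\ge1/\Phi(t)$, the bounds in (a) follow.

### Step 3

Let $r_0=\rho(v_0)$ for some $v_0\in[0,\ell_1+\ell_2]$. Since $\rho$ is 1-Lipschitz and $k$ is symmetric and unimodal,
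$$J(s)\ge\int k(v)(r_0+|v-v_0|)^{-2}\,dv\ge J_{r_0}.$$
Thus $y(s)\le Y(r_0)\le1+r_0/\ell_2$. In other words, $r\ge\ell_2(y(s)-1)$ on $s+I_1+I_2$. We also have $J=-\log(1-y^{-2})\le(y-1)^{-2}$. Consequently
$$\int_{I_1}\!\int_{I_2}r(s+v_1+v_2)^{-L}\,dv_2\,dv_1\le\ell_2^{\,2-L}(y(s)-1)^{-L}.$$
As $|s-c_3|\le(L-2)\ell_2$, Step 1 and (4) give $y(s)-1\ge1/t-(L-1)$. Finally,
$$|\gamma|=\Big|\int_{I_1\times\dots\times I_L}\Lambda^{(L)}(v_1+\dots+v_L)\,dv\Big|,$$
and $I_3\times\dots\times I_L$ has volume at most $\ell_2^{L-2}$. This proves the bound in (b).

### Step 4

Take $h\equiv1$ and $c=(1,\dots,1)$, which is the $M_h$ model.

For (a), let $U=U_0-n$ with $n\to\infty$. Then $e^{n|x|}p_x\to\mathbb Ee^{|x|U_0}$, and the factor $e^{n|x|}$ affects neither $R$ nor $\gamma$.

Let $U_0$ have density proportional to $e^{au}$ on $(-D,0)$, where $a=1/t-2$, and let $D\to\infty$. Up to a common factor, $\mathbb Ee^{kU_0}\to1/(a+k)$, where the limit for $k=0$ is $\infty$ if $a\le0$. Substitution gives $R\to1/(1-t^2)$ and $e^{-\gamma}\to\Phi(t)$. The density proportional to $e^{-(2+1/t)u}$ on $(0,\infty)$ gives the same $R$ and the limit $\Phi(-t)$.

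For (b), let $U=\sigma U_0$, where $U_0$ is log-concave with unit variance and cumulants $\kappa_n$. As $\sigma\to0$, dominated convergence gives $\Lambda^{(n)}(s)=\sigma^n(\kappa_n+o(1))$ uniformly on $[0,L]$. Hence $t\sim\sigma$ and $|\gamma|/t^L\to|\kappa_L|$. ∎

## Appendix B. Proof of Theorem 2

We reduce the theorem to the moment problem (2). Steps 1–3 establish compactness, comparison and perturbation properties, which Step 4 combines.

### Setup

Under A3, $p_x=h(x)\nu_{|x|}$ with $\nu_k=\mathbb E[e^{kU}/Z(U)]$. The odds ratio of lists 1 and 2 at a pattern $z$ with $|z|=k$ is $\nu_k\nu_{k+2}/\nu_{k+1}^2$. It is determined by $q$ for $1\le k\le L-2$.

So any other model with the same $q$ has $\nu_k'=Ae^{bk}\nu_k$ for $k\ge1$, and $h'(x)=A'e^{-b|x|}h(x)$ for $x\ne\mathbf 0$. The constraint in A3 at $z=\mathbf 0$ extends the last identity to $x=\mathbf 0$. After translating the trait, we may therefore take $h'=h$.

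By the Cauchy–Schwarz inequality, $m_1m_3=m_2^2$ exactly when $U$ is constant. In that case every compatible model has a constant trait, and $\omega=m_1^2/m_2$. Assume from now on that $m_1m_3>m_2^2$.

Let $\mathcal C$ be the set of log-concave solutions of (2), up to null sets. It contains the true density divided by $1-p_{\mathbf 0}$. A member $g$ is integrable exactly when $M_0(g)<\infty$. It then normalizes to a model with observed distribution $q$ and $\omega=M_0(g)$, and all compatible models arise in this way.

We use Descartes' rule: a nonzero combination of $n$ distinct exponentials has at most $n-1$ real zeros, counted with multiplicity. If it has $n-1$, its coefficients are nonzero and alternate in sign.

### Step 1

*Every sequence in $\mathcal C$ has a subsequence and a limit $g\in\mathcal C$ with $M_s(g_n)\to M_s(g)\in(0,\infty]$ for all $s\in[0,L]$.*

The functions $\phi_n=e^{2u}g_n/(m_2Z)$ are log-concave densities. The integrals $\int e^{\pm u}\phi_n$ are fixed, so the sequence is tight. Their product is $m_1m_3/m_2^2>1$, so by F2 the variances are bounded away from zero. By F2 again, the $\phi_n$ are uniformly bounded. A subsequence therefore converges weakly to a density $\phi$, and almost everywhere by F3.

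If $\int e^{su}\phi=\infty$, Fatou's lemma gives $\int e^{su}\phi_n\to\infty$. Otherwise, choose points of convergence $u_1<u_0<u_2$ such that $e^{su}\phi$ at $u_1$ and $u_2$ is less than half its value at $u_0$. Log-concavity gives the functions $e^{su}\phi_n$ a common exponential envelope outside $[u_1,u_2]$ for large $n$, and they are bounded inside. So the integrals converge in this case too. The function $g=m_2Ze^{-2u}\phi$ is an almost everywhere limit of the $g_n$, hence log-concave, and it has the required properties.

### Step 2

*Suppose $g^*\in\mathcal C$ is simple of order $d\le L$, and $g\in\mathcal C$ differs from $g^*$. Then $d=L$, and the following hold.*

- *If the support of $g^*$ is bounded on the left, then $M_0(g)>M_0(g^*)$ and $M_{3/2}(g)<M_{3/2}(g^*)$.*
- *Otherwise $M_{3/2}(g)>M_{3/2}(g^*)$, and $M_0(g)<M_0(g^*)$ whenever $M_0(g^*)<\infty$.*

On each linear piece of $\log g^*$, the set $\{g>g^*\}$ is an interval. Outside the support of $g^*$ we have $g\ge g^*$. So there are points $-\infty\le u_1\le\dots\le u_d\le\infty$ that cut $\mathbb R$ into intervals on which $g-g^*$ alternates weakly in sign. The first sign is positive if the support is bounded on the left, and negative otherwise.

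Suppose $d<L$, or the $u_i$ are not distinct and finite. Then at most $L-1$ finite cuts suffice. Taking the product over these cuts, $Q=e^u\prod_i(e^u-e^{u_i})$ lies in the span of $e^u,\dots,e^{Lu}$. The function $Q(g-g^*)/Z$ has constant sign and, by (2), integral zero. This forces $g=g^*$, a contradiction.

There are thus exactly $L$ distinct finite cuts. For $s\in\{0,3/2\}$, choose $Q_s=e^{su}+\sum_{k=1}^La_ke^{ku}$ vanishing at them. By Descartes' rule, $Q_s$ changes sign at the cuts and nowhere else. Near $-\infty$, $Q_0$ is positive and $Q_{3/2}$ is negative. The claims follow from
$$M_s(g)-M_s(g^*)=\int Q_s(g-g^*)/Z .$$
Infinite values cause no difficulty. In the first case $M_0(g^*)$ is finite, and in the second $g\le g^*$ near $-\infty$.

### Step 3

*(i) Let $g\in\mathcal C$ not be simple of order at most $L$. If $s\in\{0,3/2\}$ and $M_s(g)<\infty$, then $M_s(\mathcal C)$ contains a neighborhood of $M_s(g)$.*

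It suffices to find a finite-dimensional family of log-concave functions through $g$ along which $(M_s,M_1,\dots,M_L)$ has surjective derivative. These integrals are continuously differentiable in the families below, because their integrands have exponential tails. If surjectivity fails, there is a nonzero $Q$ in the span of $e^{su},e^u,\dots,e^{Lu}$ for which $\int Qg/Z$ has zero derivative. Such a $Q$ has at most $L$ zeros.

Suppose first that $g$ is simple of order $d>L$. Write $g=\exp\min_i(a_i+b_iu)$ on its support, and vary the $a_i$, the $b_i$ and the finite endpoints. On each piece, $Qg/Z$ must be orthogonal to $1$ and $u$, so $Q$ has two zeros inside the piece. Also, $Q$ must vanish at each finite endpoint. This gives $d>L$ zeros, a contradiction.

Suppose next that $g=e^{-\psi}$ is not simple. The measure $\psi''$ then has infinitely many support points in the interior of the support of $g$. For compact intervals $A$ in this interior, put $\psi_A(u)=\int_A(u-v)_+\,\psi''(dv)$. Adding small multiples of finitely many $\psi_A$ to $\psi$ preserves convexity. If $Q$ annihilates all these directions, then
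$$H(v)=\int(u-v)_+\,Q(u)g(u)/Z(u)\,du$$
vanishes on the support of $\psi''$. But $H''=Qg/Z$, so Rolle's theorem allows $H$ at most $L+2$ zeros in the interior. This is again a contradiction, so finitely many $\psi_A$ give a surjective derivative.

*(ii) If $g\in\mathcal C$ is simple of order $L$, then $\mathcal C$ contains a function that is not simple. Its support can be taken bounded on the left if that of $g$ is.*

A combination of $e^u,\dots,e^{Lu}$ has at most $L-1$ zeros. The count above therefore shows that $(M_1,\dots,M_L)$ has invertible derivative in the $L$ parameters of $g$. Multiply $g$ by $\exp(-\epsilon\sqrt{1+u^2})$. For small $\epsilon>0$, the implicit function theorem lets us adjust the parameters to restore (2).

### Step 4

If the true density is simple of order less than $L$, then $\mathcal C$ is a singleton by Step 2. Otherwise Step 3 shows that $\mathcal C$ has more than one element.

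In the latter case, $M_{3/2}$ has a maximizer $g_-$ and a minimizer $g_+$ by Step 1. By Steps 3(i) and 2, both are simple of order $L$. Step 2 shows that the support of $g_-$ is bounded on the left, that the support of $g_+$ is not, and that there is no third such solution. It also shows that $M_0(g_-)<M_0(g_+)$ and that $M_0(\mathcal C)$ lies between these values.

The intersection of $M_0(\mathcal C)$ with the open interval $(M_0(g_-),M_0(g_+))$ is relatively closed by Step 1 and open by Step 3(i). It is nonempty by Step 3(ii) applied to $g_-$. So it is the whole interval. Finally, $Z(u)\to1$ as $u\to-\infty$, which gives the criterion for $M_0(g_+)<\infty$. ∎

## Appendix C. Proof of Theorem 3

Part (a) is proved in the setup. Steps 1–3 prove (b), and Steps 4 and 5 prove (c).

### Setup

Let $\mu=\mathbb En_{\rm obs}$. Each $f_k$ and their sum are binomial, so $\mathbb E\|f-\mathbb Ef\|^2\le2\mu$. By B3, $\|\tilde f-f\|\le2\xi\tilde n$. Markov's inequality now gives (a). It also shows that $\|f-\mathbb Ef\|\le N^{3/4}$ with probability at least $1-2N^{-1/2}$.

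Work on this event and let $(N',F')$ be accepted. Since $\tilde n\le2N$, (3) implies
$$\mu'\le CN,\qquad\|\mathbb E_{N,F}f-\mathbb E_{N',F'}f\|\le CNe^{-T/4}.\tag{5}$$
We must show that $|N'-N|\le CNT^{-a}$. Constants may change from line to line, and $T$ is taken large.

Write $X=|W|$. Call $\lambda$ *spread* if $\max_j\lambda_j\le\eta(1+S)$. For every $\lambda$, we have $\mathbb P_\lambda(X\ge1)\ge1-e^{-S}\ge\min(1,S)/2$. Put
$$m=\lceil a\rceil+1,\qquad b(y)=\min(y,y^{-m}).$$

### Step 1

*For each $\delta>0$ there is $r\ge1$, depending only on $(m,\delta)$, with the following property. Whenever $r\le t\le1/(r\eta)$, there is a sequence $k_t$ with $k_t(0)=1$, $\sum_x|k_t(x)|\le e^{rt}$ and*
$$|\mathbb E_\lambda k_t(X)-e^{-tS}|\le\delta\,b(tS)\quad\text{for all spread }\lambda.\tag{6}$$

Let $d=2m+2$. For $v\ge1$ with $v\eta\le1/8$, define
$$\phi_v=\mathbb E_\lambda\frac{(-v)^X\,d!}{(X+d)!},\qquad j(y)=\sum_{x\ge0}\frac{(-y)^x\,d!}{x!\,(x+d)!}.$$
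Expanding $e^{-v/z}$ shows that $\phi_v$ is the average of $d!\,(-z/v)^de^{-v/z}\,\mathbb E_\lambda z^X$ over any circle $|z|=\rho$. Take $\rho=\sqrt{v/S}$, so that $\operatorname{Re}(v/z)=S\operatorname{Re}z$. Apply $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ to each factor of $\mathbb E_\lambda z^X=\prod_i(1+\lambda_i(z-1))$. This gives
$$|\phi_v|\le d!\,(vS)^{-m-1}\exp\Big(-S+\tfrac12(1+\rho)^2\sum_i\lambda_i^2\Big).$$
If $S\le9v$, then $(1+\rho)^2\le16v/S$. Since $\sum_i\lambda_i^2\le\eta S(1+S)$, the exponent is at most $1$. If $S>9v$, the inequality $v^x/x!\le2^{-x}e^{2v}$ gives $|\phi_v|\le e^{2v-S/2}\le e^{-S/4}$. In both cases $|\phi_v|\le C(vS)^{-m-1}$. The same circle, with $e^{Sz}$ in place of $\mathbb E_\lambda z^X$, gives $|j(y)|\le d!\,y^{-m-1}$.

Next, let $\sigma_x$ be the $x$th elementary symmetric polynomial in $\lambda$. Then
$$(1-S)\sigma_x\le\mathbb P_\lambda(X=x)\le\sigma_x,\qquad0\le S^x-x!\,\sigma_x\le\binom x2S^{x-2}\sum_i\lambda_i^2 .$$
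Comparing the two series term by term, with $y=vS$, gives
$$|\phi_v-j(y)|\le\Big(S+v^2\sum_i\lambda_i^2\Big)e^y\le ye^y\{1/v+v\eta(1+y)\}.$$
Use this bound for bounded $y$ and the preceding bounds for large $y$. We obtain
$$\sup_{\lambda\text{ spread}}|\phi_v-j(vS)|/b(vS)\to0\quad\text{as }1/v+v\eta\to0,\tag{7}$$
uniformly in $L$.

If $Y\sim\text{Gamma}(d+1,1)$, then $\mathbb Ej(Yy)=e^{-y}$. Let $Y_A$ be $Y$ conditioned on $[1/A,A]$. We have $|j(y)-1|\le Cy$, $|j(y)|\le Cy^{-m}$ and $\mathbb E(Y+Y^{-m})<\infty$. So we can fix $A$ with $|\mathbb Ej(Y_Ay)-e^{-y}|\le\delta b(y)/2$ for all $y>0$. Set
$$k_t(x)=\frac{d!\ \mathbb E(-tY_A)^x}{(x+d)!}.$$
Then $\sum_x|k_t(x)|\le e^{At}$. Since $b(Y_Ay)\le A^mb(y)$, (7) gives (6) for a sufficiently large $r\ge A$.

### Step 2

We show that the accepted population has few individuals at small but detectable visibilities.

Take $\delta=1/\{20(1+2^a)\}$ in Step 1, and put $t_1=T/(16r)$. For the measure $G=NF$, define
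$$D(t)=\int(1-e^{-tS})\,dG,\qquad\Delta(t)=\int b(tS)\,dG.$$
Define $D'$ and $\Delta'$ in the same way from $G'=N'F'$. Because $F\in\mathcal P(a,B)$, both $N-D(t)$ and $\Delta(t)$ are at most $CNt^{-a}$.

Let $r\le t\le t_1$. By (5), the integrals of $1-\mathbb E_\lambda k_t(X)$ against $G$ and $G'$ differ by at most $CN(1+e^{rt})e^{-T/4}$. For $\lambda$ that is not spread, the left side of (6) is at most $(1+e^{rt}+t)\mathbb P_\lambda(X\ge1)$. By B2, such $\lambda$ contribute at most $CNe^{rt}\xi$. Both errors are below $Nt^{-a}$ for large $T$.

Set $M=\sup_{r\le t\le t_1}t^a\Delta'(t)/N<\infty$. Then (6) yields
$$|N-D'(t)|\le(C+\delta M)Nt^{-a},\qquad r\le t\le t_1.\tag{8}$$

For every integer $J\ge0$ and $y>0$,
$$b(y)\le5\sum_{i=0}^{J-1}2^{-im}\big(e^{-y/2^{i+1}}-e^{-y/2^i}\big)+2^{-Jm}\min(1,y/2^J).$$
To check this, consider separately $y\le1$, $2^i<y\le2^{i+1}$ with $i<J$, and $y>2^J$.

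Apply it to $y=tS$, choosing $J$ with $r\le t/2^J<2r$, and integrate against $G'$. The sum is controlled by (8). The last term contributes at most $(2r/t)^m\cdot4r\mu'\le CNt^{-a}$. Since $m-a\ge1$,
$$M\le10(1+2^a)(C+\delta M)+C=M/2+C .$$
Hence $M\le C$, and
$$\Delta'(t_1)\le CNT^{-a},\qquad|N-D'(t_1)|\le CNT^{-a}.\tag{9}$$
We have $0\le N'-D'(t_1)\le G'(S\le1/t_1)+C\Delta'(t_1)$. It therefore remains to bound $G'(S\le1/t_1)$.

### Step 3

Let $V=\sum_j\lambda_j/(1-\lambda_j)$. We always have $S\le V$, and $V\le2S$ when all $\lambda_j\le1/2$. Since $\log V$ is convex in the logits, F4 shows that $H(s)=G'(V\le2e^s/t_1)$ is log-concave.

Put $x=H(0)$ and $A=H(1)-H(0)$. Then $G'(S\le1/t_1)\le x$. The individuals counted by $A$ have $1<t_1S\le2e$, so $A\le CNT^{-a}$ by (9). It suffices to prove that $x\le4A/a$.

Suppose not, and let $n=\lceil2\log T\rceil$. Log-concavity gives
$$G'(2/t_1<V\le T)\le H(n)-x\le x\{(1+A/x)^n-1\}\le nAe^{na/4}\le CNT^{-a/2}\log T.\tag{10}$$
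Now integrate $\mathbb E_\lambda[2^{-X};X\ge1]$ against $G'$ over four regions.

- On $\{V\le2/t_1\}$, the integrand is at most $S\le Cb(t_1S)$. This contributes at most $CNT^{-a}$.
- The region $\{2/t_1<V\le T\}$ contributes at most the bound (10).
- If $V>T$ and $\lambda$ is spread, then $S>T/4$. Indeed, otherwise all $\lambda_j\le1/2$ and $V\le T/2$. This region has mass at most $2\mu'$ and contributes at most $2\mu'e^{-T/8}$.
- The remaining $\lambda$ are not spread and contribute at most $\xi\mu'$.

Thus $\sum_k2^{-k}\,\mathbb E_{N',F'}f_k=o(N)$, uniformly as $T\to\infty$.

Under $F$, however, $\mathbb P(X\ge1)\ge\pi_0$ for some $\pi_0(a,B)>0$, and $\mathbb EX\le B$. Jensen's inequality gives $\sum_k2^{-k}\,\mathbb E_{N,F}f_k\ge N\pi_02^{-B/\pi_0}$. For large $T$ this contradicts (5), which proves (b).

### Step 4

For (c), constants depend only on $a$. Let $K=\lceil T\rceil\le L$ and $\kappa=K/(60L)$. For scalar $\lambda$, write $u=\operatorname{logit}\lambda$, $y=Le^u$ and $z=Ky$.

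We construct $w\in C^2(\mathbb R)$, supported on $\{\lambda\le\kappa\}$, such that
$$\int P(\lambda)w(u)\,du=P(0)\quad\text{for every polynomial }P\text{ of degree at most }K,\tag{11}$$
$$|w^{(i)}(u)|\le C\min(z,1/z)^{a+3},\qquad i=0,1,2.\tag{12}$$

Parametrize $\lambda=\kappa\sin^2(\theta/2)$ for $0<\theta<\pi$. Let $\chi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Fix an integer $n\ge a+4$, let $c_n$ be the mean value of $\sin^{2n}$, and put
$$\Omega(\theta)=\frac{\sin^{2n}(2K\theta)}{\pi c_n}\sum_{l\in\mathbb Z}\chi(l/K)\cos(l\theta).$$
The nonzero frequencies of $\sin^{2n}(2K\theta)$ are multiples of $4K$. Hence $\int_0^\pi\Omega(\theta)\cos(l\theta)\,d\theta=1$ for $0\le l\le K$. Define $w=\Theta\Omega$, where $\Theta=d\theta/du=(1-\lambda)\tan(\theta/2)$. Then (11) holds.

By Poisson summation, for every $p>0$ and $i\le2$,
$$|\Omega^{(i)}(\theta)|\le C_pK^{1+i}(1+K\theta)^{-p}\,|\sin2K\theta|^{2n-2}.$$
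Also $w^{(i)}=(\Theta\,d/d\theta)^i(\Theta\Omega)$, and $z$ is comparable to $(K\theta)^2$.

For $\theta\le\pi/2$, we have $\Theta\le C\theta$, and $\Theta'$ and $\Theta''$ are bounded. Thus
$$|w^{(i)}|\le C\sum_{l\le2}\theta^{l+1}|\Omega^{(l)}|\le C_p(1+K\theta)^{3-p}\min(1,K\theta)^{2n-2}.$$
For $\theta\ge\pi/2$, we have $|\Theta^{(l)}|\le C(\pi-\theta)^{-1-l}$ and $|\sin2K\theta|\le2K(\pi-\theta)$. Thus $|w^{(i)}|\le C_p(\pi-\theta)K^{2n+1-p}$. Taking $p$ large proves (12). The last bound also shows that $w$ extends by zero to a $C^2$ function.

### Step 5

Let the first population have size $N$ and logit density
$$g(u)\propto\frac{y^a\,z}{(1+z)(1+y)^{a+2}}.$$
The normalizing constant is bounded above and below, and the first two derivatives of $\log g$ are bounded. Moreover,
$$-(\log g)''\ge\tfrac14\min(z,1/z),\qquad g\ge C^{-1}K^{-a}\min(z,1/z)^{a+2}.$$

For a small constant $c_0$, put $\epsilon=\lfloor c_0K^{-a}N\rfloor/N$. Since $N\ge e^T$, we have $\epsilon\ge c_0K^{-a}/2$ for large $T$. Let the second population have size $N'=(1+\epsilon)N$ and logit density
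$$g_1=\frac{g+\epsilon w}{1+\epsilon}.$$
By (12), $\epsilon w/g$ and its first two derivatives are bounded in absolute value by $Cc_0\min(z,1/z)$. For small $c_0$, it follows that $|\epsilon w|\le g/2$ and that $\log g_1$ is concave. By (11), $g_1$ integrates to one.

We have $S\le y$, and $y\le2S$ when $S\le1$. Also $g_1\le2g$. So both populations lie in $\mathcal P(a,B)$ for some $B=B(a)$, and both satisfy B1 and B2.

Introduce an auxiliary population of size $N'$. Each of its members is drawn from $g$ with probability $1/(1+\epsilon)$ and otherwise has $\lambda=0$. We compare both populations with this one.

*The first population.* The number $N^*$ of auxiliary members drawn from $g$ has mean $N$ and variance at most $\epsilon N$. Under $g$, the probability $\pi_g$ of being observed is bounded away from $0$ and $1$, because $g$ gives mass bounded below to $\{1\le y\le2\}$.

The laws $\text{binomial}(l,\pi_g)$ and $\text{binomial}(l+1,\pi_g)$ differ by at most $C/\sqrt{l+1}$ in total variation. Given the number observed, the two tables have the same law. So their distance is at most $C\,\mathbb E|N^*-N|/\sqrt N\le C\sqrt\epsilon$.

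*The second population.* Expand $\mathbb P_\lambda(X=x)=\sum_{l}(-1)^{l-x}\binom lx\binom Ll\lambda^l$ and apply (11). Given $X$, patterns are uniform. So the law of an individual's pattern differs from the auxiliary law by at most
$$\tau=\sum_{K<l\le L}2^l\binom Ll\kappa^l\le\sum_{l>K}(2e/60)^l\le e^{-2K}.$$
If $K=L$, then $\tau=0$ and the tables have the same law.

Otherwise $T<L$, and so $\xi+1/N\ge e^{-T}$. Couple the two populations individual by individual, so that the number $D$ of differing patterns has mean at most $2N\tau$. Let the second population report the auxiliary table whenever B3 permits this, and its true table otherwise.

With probability tending to one, the auxiliary table has at least $c_1N$ individuals, for a constant $c_1>0$. In that case B3 can forbid the substitution only if $D\ge\max(1,c_1\xi N/2)$. By Markov's inequality, this has probability at most $C\tau/(\xi+1/N)\le Ce^{-T}$.

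Let the first population report its true table. The distance between the laws of the two reported tables then tends to zero uniformly as $T\to\infty$, while $N'/N-1=\epsilon\ge cT^{-a}$. This proves (c). ∎
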